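\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\nctorus}{\mathbb{T}_\theta^{2}}
\newcommand{\Ai}{C^\infty(\mathbb{T}_\theta^{2})}
\newcommand{\lap}{\triangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Sp}{\operatorname{Sp}}

\title{A short proof of the Gauss-Bonnet theorem for functional metrics on noncommutative two tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Gauss-Bonnet theorem of Ghorbanpour and Khalkhali, which says that the total scalar curvature of a noncommutative two torus is zero for every functional metric.
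The Laplacian is written as $D^*D$ for a first order operator $D$, and $D$ is deformed to the flat Cauchy-Riemann operator.
The derivative of the total curvature along the deformation is a contour integral that vanishes by Cauchy's theorem.
The curvature density is never computed, and the coefficients of $D$ need not commute.
\end{abstract}

\tableofcontents

\section{Introduction}
The first Gauss-Bonnet theorems for the noncommutative two torus $\nctorus$ were obtained for conformally flat metrics, by computing the second density $b_2$ of the heat trace \cite{CT,FK}.
Connes and Moscovici \cite[Theorem 2.2]{CM} then replaced the computation by a deformation of the Weyl factor, in the spirit of \cite{BO}.
Their argument stays within one conformal class.
For metrics that are not conformally flat, D\k{a}browski and Sitarz verified the theorem to second order in a perturbation \cite{DS13} and, by an exact computation, for the asymmetric torus \cite{DS15}.

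Ghorbanpour and Khalkhali \cite{GK} introduced the {\it functional metrics} $g_{jk}(h)$, whose entries are smooth functions of one selfadjoint element $h\in\Ai$.
They attached to such a metric a Laplacian $\lap_{0,g}$ and a scalar curvature density $R=4\pi\, b_2(\lap_{0,g})$, and they proved \cite[Theorem 5.3]{GK} that
\[
\varphi(R)=0,
\]
where $\varphi$ is the canonical trace.
Their proof, the only one known to us, uses the rearrangement lemma and divided differences to write $b_2$ as a sum of eighteen terms involving integrals over simplices.
It then simplifies the trace of this sum, evaluates the remaining integrals, and finds a cancellation by the Cayley-Hamilton theorem.
Lee and Ponge \cite{LP} have announced a Gauss-Bonnet theorem for general Riemannian metrics, to appear in a paper listed there as in preparation.

In this paper we prove $\varphi(R)=0$ for all functional metrics and all $\theta$ (Theorem \ref{GB}), using only the product formula for symbols.
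There are three steps.
First, $\lap_{0,g}=D^*D$ with
\[
D=u(\delta_1+\tau\delta_2)+w,\qquad u,\tau,w\in\Ai,
\]
where $u$ is positive and invertible and the spectrum of $\tau$ lies in the upper half plane.
Second, if $D$ depends on a parameter, the derivative of $\varphi(b_2(D^*D))$ is a multiple of the noncommutative residue
\[
\res\big(\dot D^*(D^*)^{-1}+D^{-1}\dot D\big).
\]
Third, each of the two terms of this residue is the integral over $\mathbb{R}$ of a function that is holomorphic in a half plane and decays quadratically, and so it is zero.
We may therefore deform $D$ to $\delta_1+i\delta_2$, for which $b_2=0$.

The first step is the classical expression of the Laplacian of a surface through its Cauchy-Riemann operator; for scalar $\tau$ it is the starting point of \cite{CT,FK}.
The idea of deforming to the flat case is taken from \cite{CM}.
The second step is a form of the known relation between zeta values at zero and Wodzicki's residue \cite{Wod}, which underlies Scott's residue determinant \cite{Scott}; see \cite{Grubb} for a treatment by resolvents and \cite{FW,LNP,FaK} for noncommutative tori.
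We prove the form that we need in Lemma \ref{integration}.
What we add is the third step, Lemma \ref{cauchy}, which allows the complex structure $\tau$ to move along with the Weyl factor.

Section 2 fixes the symbol calculus and recalls the definition of $b_2$.
Section 3 shows that $\varphi(b_2(D^*D))=0$ for the operators $D$ above.
Section 4 factors the Laplacian of a functional metric and deduces the Gauss-Bonnet theorem.

\section{Preliminaries}
This section contains the definitions and the standard facts that we use; see \cite{Connes,CT,HLP} for the pseudodifferential calculus.
All symbols below are formal series, so no remainder estimates are involved.

\subsection{Noncommutative two tori and their symbols}
The smooth noncommutative torus $\Ai$ is a Fr\'echet $*$-algebra, closed under holomorphic functional calculus, in which inversion is continuous.
It carries two commuting derivations $\delta_1,\delta_2$ and a continuous tracial state $\varphi$, with
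\[
\delta_j(a^*)=-\delta_j(a)^*,\qquad \varphi\circ\delta_j=0 .
\]
The algebra acts by left multiplication on its completion $\mathcal{H}_0$ for the inner product $\varphi(b^*a)$, and the $\delta_j$ are symmetric there.
Adjoints of differential operators are formal adjoints in $\mathcal{H}_0$.
We write $\delta_j a$ for a composition of operators and $\delta_j(a)$ for the derivative of an element.

Let $\Lambda=\{\lambda\in\mathbb{C}:\Re\lambda\le|\Im\lambda|\}$, a closed cone disjoint from $(0,\infty)$, and let $\Gamma=(\mathbb{R}^2\times\Lambda)\setminus\{(0,0)\}$.
A {\it symbol with parameter} is a formal series $X=\sum_{j\le m}[X]_j$, indexed by integers.
Its components $[X]_j(\xi,\lambda)$ are $\Ai$-valued functions, smooth near $\Gamma$ and holomorphic in $\lambda$, such that
\[
[X]_j(t\xi,t^2\lambda)=t^j[X]_j(\xi,\lambda),\qquad t>0 .
\]
By homogeneity, $\|[X]_j\|\le C(|\xi|^2+|\lambda|)^{j/2}$ on $\Gamma$.
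With $\partial^\alpha=\partial_\xi^\alpha$, the product
\begin{equation}\label{product}
[XY]_n=\sum_{j+l-|\alpha|=n}\frac1{\alpha!}\,\partial^\alpha[X]_j\;\delta^\alpha\big([Y]_l\big)
\end{equation}
makes these series an associative algebra, of which $\partial_\lambda$ is a derivation.
{\it Symbols without parameter} are defined in the same way on $\mathbb{R}^2\setminus\{0\}$, and $X\mapsto X|_{\lambda=0}$ is a homomorphism from the first algebra to the second.
We identify a differential operator $\sum a_\alpha\delta^\alpha$ with its symbol $\sum a_\alpha\xi^\alpha$, which lies in both algebras; composition is then given by \eqref{product}.

If the leading component $[X]_m$ is invertible at every point, then $X$ has a two sided inverse $Y$.
It is found by solving $YX=1$ degree by degree: $[Y]_{-m}=[X]_m^{-1}$ and, for $n\ge1$,
\begin{equation}\label{inverse}
[Y]_{-m-n}=-\sum_{\substack{j+l-|\alpha|=-n\\ j>-m-n}}\frac1{\alpha!}\,\partial^\alpha[Y]_j\;\delta^\alpha\big([X]_l\big)\,[X]_m^{-1}.
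\end{equation}
By induction, each component of $X^{-1}$ is a finite sum of products of $[X]_m^{-1}$ and of derivatives $\partial^\alpha\delta^\beta([X]_l)$, every product having the degree of that component.

\subsection{The second density of the heat trace}
Let $P$ be a nonnegative differential operator of order two such that $[P]_2(\xi)$ is positive and invertible for $\xi\neq0$.
The leading component $[P]_2(\xi)-\lambda$ of $P-\lambda$ is invertible on $\Gamma$, so $P-\lambda$ has an inverse symbol $B$.
The second density of the heat trace is
\begin{equation}\label{b2}
b_2(P)=\frac1{(2\pi)^2}\int_{\mathbb{R}^2}\frac{-1}{2\pi i}\int_\gamma e^{-\lambda}\,[B]_{-4}(\xi,\lambda)\,d\lambda\,d\xi ,
\end{equation}
as in \cite[Section 3.2]{GK}, where $[B]_{-4}$ is called $b_2(\xi,\lambda)$.
The contour $\gamma$ surrounds $[0,\infty)$ counterclockwise, and we take it to be $\{\Re\lambda=|\Im\lambda|-1\}\subset\Lambda\setminus\{0\}$.
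The double integral converges absolutely, because $\|[B]_{-4}\|\le C(|\xi|^2+|\lambda|)^{-2}$.
Up to a normalizing constant, $\varphi(b_2(P))$ is the constant term in the expansion of $\Tr(e^{-tP})$ as $t\to0^+$.

\section{Total curvature for Cauchy-Riemann type operators}
We first express an integral over the $\xi$-plane as a residue.
We then show that the residues arising from a class of first order operators vanish.

\subsection{Integrals of symbols and the residue}
For a symbol $X$ with parameter, a point $\lambda\in\Lambda\setminus\{0\}$, and a symbol $Z$ without parameter, put
\[
I_\lambda(X)=\int_{\mathbb{R}^2}\varphi\big([X]_{-4}(\xi,\lambda)\big)\,d\xi,\qquad
\res(Z)=\int_{S^1}\varphi\big([Z]_{-2}(\omega)\big)\,d\omega .
\]
By \eqref{b2} and Fubini's theorem, $\varphi(b_2(P))=0$ as soon as $I_\lambda(B)=0$ for all $\lambda\in\gamma$.

\begin{lemma}\label{integration}
Let $X$ and $Y$ be symbols with parameter and let $\lambda\in\Lambda\setminus\{0\}$. Then
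\begin{itemize}
\item[$i)$] $I_\lambda(XY)=I_\lambda(YX)$,
\item[$ii)$] $I_\lambda(\partial_\lambda X)=-\dfrac1{2\lambda}\res\big(X|_{\lambda=0}\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
$i)$ Consider a term of \eqref{product} with $n=-4$, and write $x=[X]_j$, $y=[Y]_l$.
Move $\partial^\alpha$ from $x$ to $y$ by integrating by parts in $\xi$.
The boundary terms vanish, since they are integrals over large circles of functions that are $O(|\xi|^{-3})$.
Move $\delta^\alpha$ from $y$ to $x$ using $\varphi\circ\delta_j=0$.
The two signs $(-1)^{|\alpha|}$ cancel, and
\[
\int\varphi\big(\partial^\alpha x\;\delta^\alpha(y)\big)\,d\xi
=\int\varphi\big(\delta^\alpha(x)\;\partial^\alpha y\big)\,d\xi
=\int\varphi\big(\partial^\alpha y\;\delta^\alpha(x)\big)\,d\xi .
\]
The right hand side is the corresponding term of $I_\lambda(YX)$.

$ii)$ Let $q=\varphi([X]_{-2})$, so that $\varphi([\partial_\lambda X]_{-4})=\partial_\lambda q$.
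For $\omega\in S^1$ and $r>0$, homogeneity gives $r^2q(r\omega,\lambda)=q(\omega,\lambda/r^2)$ and
\[
\frac{d}{dr}\,q(\omega,\lambda/r^2)=-2\lambda r^{-3}(\partial_\lambda q)(\omega,\lambda/r^2)=-2\lambda\, r\,(\partial_\lambda q)(r\omega,\lambda).
\]
The first identity shows that $q(\omega,\lambda/r^2)$ tends to $0$ as $r\to0$, and it tends to $q(\omega,0)$ as $r\to\infty$.
Hence $\int_0^\infty(\partial_\lambda q)(r\omega,\lambda)\,r\,dr=-q(\omega,0)/(2\lambda)$.
Now integrate over $\omega$.
\end{proof}

\subsection{Cauchy-Riemann type operators and their residues}
\begin{definition}
A {\it Cauchy-Riemann type operator} is a differential operator
\[
D=u(\delta_1+\tau\delta_2)+w,\qquad u,\tau,w\in\Ai,
\]
where $u$ is positive and invertible, and $\Sp(\tau)$ is contained in the open upper half plane or in the open lower half plane.
\end{definition}
\noindent The leading component $[D]_1=u(\xi_1+\tau\xi_2)$ is invertible for $\xi\ne0$.
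So $D^{-1}$ exists as a symbol without parameter, and $[D^*D]_2=[D]_1^*[D]_1$ is positive and invertible for $\xi\neq0$.
The adjoint $D^*$ is again of Cauchy-Riemann type, because $[D^*]_1=u(\xi_1+u^{-1}\tau^*u\,\xi_2)$.

\begin{lemma}\label{cauchy}
If $D$ is of Cauchy-Riemann type and $E$ is any differential operator, then
\[
\res(ED^{-1})=\res(D^{-1}E)=0 .
\]
\end{lemma}
\begin{proof}
Let $f$ be $\varphi([ED^{-1}]_{-2})$ or $\varphi([D^{-1}E]_{-2})$.
By \eqref{product} and \eqref{inverse}, $f$ is the trace of a finite sum of products of elements of $\Ai$, of the variables $\xi_1,\xi_2$, and of $(\xi_1+\tau\xi_2)^{-1}$.
Each product has degree $-2$, so the factors $(\xi_1+\tau\xi_2)^{-1}$ outnumber the factors $\xi_j$ by two.
In particular $f$ is even, and the substitution $x=\cot\vartheta$ gives
\[
\int_{S^1}f(\omega)\,d\omega=2\int_0^\pi f(\cos\vartheta,\sin\vartheta)\,d\vartheta=2\int_{-\infty}^{\infty}f(x,1)\,dx .
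\]
The same description shows that $f(x,1)$ is holomorphic for complex $x$ outside $-\Sp(\tau)$, and that it is $O(|x|^{-2})$ at infinity.
One of the two closed half planes bounded by $\mathbb{R}$ does not meet $-\Sp(\tau)$.
Closing the contour in that half plane, we get zero by Cauchy's theorem.
\end{proof}

\begin{theorem}\label{vanishing}
For every Cauchy-Riemann type operator $D$ we have $\varphi(b_2(D^*D))=0$.
\end{theorem}
\begin{proof}
Choose the sign so that $\pm i$ is in the same half plane as $\Sp(\tau)$, and for $0\le s\le1$ put
\[
D_s=u_s(\delta_1+\tau_s\delta_2)+sw,\qquad u_s=(1-s)+su,\qquad \tau_s=\pm(1-s)i+s\tau .
\]
Since $\Sp(\tau_s)=\pm(1-s)i+s\Sp(\tau)$, every $D_s$ is of Cauchy-Riemann type.
Let $B_s=(D_s^*D_s-\lambda)^{-1}$, and fix $\lambda\in\Lambda\setminus\{0\}$.
By \eqref{inverse}, the components of $B_s$ are jointly smooth in $(s,\xi,\lambda)$.
By homogeneity, $[B_s]_{-4}$ and its $s$-derivative are $O((|\xi|^2+|\lambda|)^{-2})$ uniformly in $s$, so we may differentiate $I_\lambda(B_s)$ under the integral sign.

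We drop the subscript $s$ and write a dot for $d/ds$. Then
\[
\dot B=-B(\dot D^*D+D^*\dot D)B,\qquad \partial_\lambda B=B^2,\qquad B|_{\lambda=0}=D^{-1}(D^*)^{-1}.
\]
Using the two parts of Lemma \ref{integration}, and then Lemma \ref{cauchy} for $D^*$ and for $D$, we find
\begin{align*}
\frac{d}{ds}I_\lambda(B)
&=-I_\lambda\big(\dot D^*DB^2+B^2D^*\dot D\big)\\
&=-I_\lambda\big(\partial_\lambda(\dot D^*DB+BD^*\dot D)\big)\\
&=\frac1{2\lambda}\res\big(\dot D^*(D^*)^{-1}+D^{-1}\dot D\big)=0 .
\end{align*}
At $s=0$ we have $D_0^*D_0=\delta_1^2+\delta_2^2$, so $B_0=(|\xi|^2-\lambda)^{-1}$ has no component of degree $-4$.
Thus $I_\lambda(B_1)=I_\lambda(B_0)=0$ for all $\lambda\in\Lambda\setminus\{0\}$, and the theorem follows from \eqref{b2}.
\end{proof}

\section{Functional metrics and the Gauss-Bonnet theorem}
In this section we recall the Laplacian of a functional metric and check that Theorem \ref{vanishing} applies to it.

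\subsection{The Laplacian of a functional metric}
\begin{definition}[{\cite[Section 4.1]{GK}}]
A {\it functional metric} on $\nctorus$ is a matrix $(g_{jk}(h))_{1\le j,k\le2}$, where $h=h^*\in\Ai$, the $g_{jk}$ are smooth real functions, and $(g_{jk}(t))$ is symmetric and positive definite for $t$ near $\Sp(h)$.
\end{definition}
\noindent Smooth functions of $h$ commute with each other and belong to $\Ai$.
(For compactly supported $f$, write $f(h)=\int\hat f(t)e^{ith}dt$; the seminorms of $e^{ith}$ grow polynomially by Duhamel's formula.)
Let $|g|$ be the determinant and $(g^{jk})$ the inverse of $(g_{jk})$, and set
\[
v=|g|^{-1/4}(h),\qquad G^{jk}=\big(|g|^{1/2}g^{jk}\big)(h).
\]
Repeated indices are summed.
The Laplacian on functions is the operator of the quadratic form $\varphi(\delta_j(a)^*\delta_k(a)G^{jk})$ with respect to the inner product $\varphi(b^*av^{-2})$.
The operator $\lap_{0,g}$ of \cite{GK} is its transport to $\mathcal{H}_0$ by the antiunitary map $a\mapsto a^*v$.
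Since $\delta_j(a^*v)=-\delta_j(va)^*$, its quadratic form is $\varphi(\delta_j(va)^*G^{jk}\delta_k(va))$, that is,
\begin{equation}\label{laplacian}
\lap_{0,g}=v\,\delta_j\,G^{jk}\,\delta_k\,v .
\end{equation}
Expanding \eqref{laplacian} by the Leibniz rule gives the formula for $\lap_{0,g}$ displayed in the proof of \cite[Proposition 4.1]{GK}.
The scalar curvature density is $R=4\pi\,b_2(\lap_{0,g})$, and the total scalar curvature is $\varphi(R)$.

\subsection{The Gauss-Bonnet theorem}
\begin{theorem}[Ghorbanpour and Khalkhali]\label{GB}
For every $\theta$ and every functional metric on $\nctorus$, the total scalar curvature $\varphi(R)$ is zero. In particular it does not depend on the metric.
\end{theorem}
The proof needs one more lemma.
\begin{lemma}\label{factor}
There is a Cauchy-Riemann type operator $D$ such that $\lap_{0,g}=D^*D$.
\end{lemma}
\begin{proof}
The elements $G^{jk}$ are selfadjoint and commute, $G^{11}$ is positive and invertible, and in dimension two $G^{11}G^{22}-(G^{12})^2=1$.
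Put $\tau=(G^{11})^{-1}(G^{12}+i)$.
This is a function of $h$ with imaginary part $(G^{11})^{-1}$, so its spectrum lies in the open upper half plane.
We have
\[
G^{11}\tau=G^{12}+i,\qquad \tau^*G^{11}=G^{12}-i,\qquad \tau^*G^{11}\tau=G^{22},
\]
and therefore
\[
(\delta_1+\delta_2\tau^*)\,G^{11}\,(\delta_1+\tau\delta_2)=\delta_jG^{jk}\delta_k+i(\delta_1\delta_2-\delta_2\delta_1)=\delta_jG^{jk}\delta_k .
\]
By \eqref{laplacian}, $\lap_{0,g}=D^*D$ for $D=(G^{11})^{1/2}(\delta_1+\tau\delta_2)v$.
Since $v$ commutes with $\tau$ and $G^{11}$, we have $D=u(\delta_1+\tau\delta_2)+w$, where $u=g^{11}(h)^{1/2}$ is positive and invertible and $w=(G^{11})^{1/2}\big(\delta_1(v)+\tau\delta_2(v)\big)$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{GB}]
By Lemma \ref{factor} and Theorem \ref{vanishing}, $\varphi(R)=4\pi\,\varphi(b_2(D^*D))=0$.
\end{proof}

\begin{remark}
The element $h$ serves only to make the entries of the metric commute.
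Lemma \ref{factor} and its proof therefore hold for the operator \eqref{laplacian} of any positive invertible matrix $(g_{jk})$ with commuting selfadjoint entries in $\Ai$.
These are the self-compatible metrics of Ha and Ponge \cite{HP}, and Theorem \ref{GB} extends to them.
\end{remark}

\begin{example}
The Dirac operators of \cite{DS13,DS15} have the form
\[
\mathcal{D}=\sum_{j,\mu=1}^2\sigma^j\big(e_j^\mu\delta_\mu+\tfrac12\delta_\mu(e_j^\mu)\big),
\]
where the $\sigma^j$ are Pauli matrices and the $e^\mu_j$ are selfadjoint elements of the opposite algebra of $\Ai$, which is again a noncommutative torus.
Thus $\mathcal{D}^2=D^*D\oplus DD^*$, with $[D]_1=(e_1^1+ie_2^1)\xi_1+(e_1^2+ie_2^2)\xi_2$.

For the asymmetric torus, $[D]_1=\xi_1+ik\xi_2$ with $k$ positive and invertible.
Theorem \ref{vanishing}, applied to $D$ and to $D^*$, gives the Gauss-Bonnet theorem of \cite{DS15}.

If instead the $e_j^\mu$ are close enough in norm to the entries of the identity matrix, then $[D]_1=u(\xi_1+\tau\xi_2)$ with $u$ invertible and $\tau$ close to $i$.
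Multiplying $D$ on the left by the unitary $(u^*u)^{1/2}u^{-1}$ makes it of Cauchy-Riemann type and leaves $D^*D$ unchanged.
The same argument applies to $D^*$.
Hence the vanishing that \cite{DS13} establishes to second order holds exactly for all small perturbations.
\end{example}

\addcontentsline{toc}{section}{Summary and outlook}
\section*{Summary and outlook}
The Gauss-Bonnet theorem for functional metrics follows from a factorization of the Laplacian, an integration by parts, a radial integration and Cauchy's theorem.
Dimension two enters twice: the matrix $(G^{jk})$ has determinant one, and the residue is an integral along a line in the complex plane.
The argument concerns only the trace of the curvature, and it does not replace the formulas for the density $R$ obtained in \cite{GK}.
Commutativity of the entries of the metric is needed for the factorization but not for Theorem \ref{vanishing}.
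It would be interesting to know which metrics with noncommuting entries have a Laplacian of the form $D^*D$ with $D$ of Cauchy-Riemann type.

\end{document}
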